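# Hilbert geometries are non-positively curved up to an additive constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Hilbert geometry of dimension $n$ embeds isometrically and equivariantly, as a $\frac12\ln(n+2)$-dense subset, in a proper metric space with a consistent convex geodesic bicombing. The order $\ln n$ is optimal. Hence every group that divides a convex domain, or is projectively convex cocompact, acts geometrically on such a space. We also characterize Gromov hyperbolic Hilbert geometries by a Helly property, and prove a sharp lower bound for the volume of balls, attained by the simplex.

## 1. Introduction

This article gives a precise sense in which all Hilbert geometries have non-positive curvature. Their Finsler metric is in general only continuous, so there is no curvature tensor. Colbois and Vernicos [CV] obtained a substitute for a two-sided curvature bound: balls of radius $1$ are uniformly bilipschitz to Euclidean domains. This leaves the question of the sign.

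The natural metric formulation is Busemann's, namely convexity of the distance between two geodesics. By a theorem of Kelly and Straus [KS], only the ellipsoid satisfies it. For general domains, the known estimates bound the distance between two segments in terms of their endpoints, but do not interpolate linearly ([NW], see also [DSZ]). We show that Busemann's inequality does hold, for suitably chosen geodesics, after a thickening of size $\ln n$. Thickenings of this kind were known for Gromov hyperbolic spaces [La, DL] and for the cones of positive definite matrices [H1].

Let $\mathcal C\subset\mathbb R^n$ be a bounded open convex set, put $N=n+1$, and let
$$P=\{s(p,1): s>0,\ p\in\mathcal C\}\subset\mathbb R^N .$$
Write $x\le y$ when $y-x\in\overline P$, and $[x,y]=\{z:x\le z\le y\}$. For $x,y\in P$ put
$$F(x,y)=\ln\inf\{s>0: x\le sy\}.$$
The *Hilbert distance* on $\mathcal C$, seen as the set of rays of $P$, and the *Thompson distance* on $P$ are (see [LN])
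$$d_{\mathcal C}(x,y)=\tfrac12\bigl(F(x,y)+F(y,x)\bigr),\qquad d_T(x,y)=\max\{F(x,y),F(y,x)\}.$$
The first is half the logarithm of the usual cross-ratio. The group of projective transformations preserving $\mathcal C$ is denoted by $\mathrm{Aut}(\mathcal C)$.

The main result is the following.

**Theorem 1.1.** *Every $n$-dimensional Hilbert geometry $(\mathcal C,d_{\mathcal C})$ is isometrically contained in a proper metric space $X$ such that:*

1. *every point of $X$ is within $\frac12\ln(n+2)$ of $\mathcal C$;*
2. *$X$ has a convex bicombing;*
3. *the action of $\mathrm{Aut}(\mathcal C)$ extends to an isometric action on $X$ preserving this bicombing;*
4. *there is an equivariant $(2n+3)$-Lipschitz retraction $\pi:X\to\mathcal C$ which moves points by at most $\frac12\ln(n+2)$.*

*Statements 1–3 remain true when $\mathcal C$ is replaced by any non-empty convex subset $K$ closed in $\mathcal C$, and $\mathrm{Aut}(\mathcal C)$ by the stabilizer of $K$.*

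**Definition 1.2.** A *convex bicombing* on a metric space $(X,d)$ assigns to all $x,y\in X$ a constant speed geodesic $\sigma_{xy}:[0,1]\to X$ from $x$ to $y$, in such a way that:

- $t\mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t))$ is convex for all $x,y,x',y'$;
- $\sigma_{yx}(t)=\sigma_{xy}(1-t)$;
- every subsegment of a chosen geodesic is the chosen geodesic between its endpoints.

This is the strongest of the notions in [DL], where it is called convex, reversible and consistent.

On $\mathcal C$ itself, the Lipschitz curves $c_{pq}=\pi\circ\sigma_{pq}$ form a projectively invariant family satisfying
$$d_{\mathcal C}\bigl(c_{pq}(t),c_{p'q'}(t)\bigr)\le(1-t)\,d_{\mathcal C}(p,p')+t\,d_{\mathcal C}(q,q')+\ln(n+2).$$
The large-scale theory of spaces with convex bicombings, for instance [KL], thus applies to all Hilbert geometries. For groups we obtain:

**Corollary 1.3.** *Let $\Gamma\subset\mathrm{Aut}(\mathcal C)$ be a discrete group acting cocompactly on a non-empty closed convex subset of $\mathcal C$. Then $\Gamma$ acts properly and cocompactly by isometries on a proper metric space with an invariant convex bicombing. Moreover $\Gamma\times\mathbb Z$ acts properly and cocompactly by isometries on a proper injective metric space.*

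This covers the fundamental groups of all closed properly convex projective manifolds, and the convex cocompact groups of [DGK]. Basso [Ba] proved that a group acting geometrically on a proper space with a conical (in particular, convex) bicombing has a $\mathcal Z$-structure, so all these groups have one. The factor $\mathbb Z$ is needed already for the $(3,3,3)$ triangle group [Ho]. We do not claim that $X$ is CAT(0) or uniquely geodesic.

Call a metric space *$\delta$-Helly* if, for every family of points $x_i$ and radii $r_i\ge0$ with $d(x_i,x_j)\le r_i+r_j$, some point $z$ satisfies $d(z,x_i)\le r_i+\delta$ for all $i$.

**Theorem 1.4.** *The space $(P,d_T)$ is always $\frac12\ln(n+2)$-Helly. The space $(\mathcal C,d_{\mathcal C})$ is $\delta$-Helly for some $\delta$ if and only if it is Gromov hyperbolic.*

Non-positive curvature should also make balls at least as large as flat ones, as in Günther's inequality. Here no error term is needed. Write $|\cdot|$ for Lebesgue measure, $^\circ$ for polarity, and $\omega_k$ for the volume of the Euclidean unit ball of $\mathbb R^k$. The Holmes–Thompson volumes of the Thompson metric on $P$ and of the Funk metric on $\mathcal C$ are
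$$\mathrm{vol}_T(U)=\frac1{\omega_N}\int_U\bigl|[-x,x]^\circ\bigr|\,dx,\qquad \mathrm{vol}_F(U)=\frac1{\omega_n}\int_U\bigl|(\mathcal C-p)^\circ\bigr|\,dp .$$

**Theorem 1.5.** *For all $v\in P$, $o\in\mathcal C$ and $r>0$, the Thompson and Hilbert balls satisfy*
$$\mathrm{vol}_T\,B_T(v,r)\ \ge\ \frac{(4r)^N}{N!\,\omega_N},\tag{1}$$
$$\int_0^r\mathrm{vol}_F\,B_{\mathcal C}(o,\rho)\,d\rho\ \ge\ \frac{2^n\,r^{n+1}}{n!\,\omega_n}.\tag{2}$$
*The simplex gives equality in both, and it is the only domain giving equality in (2).*

As $r\to0$, (1) becomes Mahler's inequality for $[-v,v]$, and (2) becomes Makai's inequality, which is deduced from Mahler's in [LX]. Inequality (2) is an averaged analogue, for Hilbert balls, of the conjecture of [FVW] on Funk balls. It does not settle that conjecture.

Section 2 proves Theorem 1.1 and Corollary 1.3. Sections 3 and 4 prove Theorems 1.4 and 1.5. Section 5 shows that the order $\ln n$ in Theorem 1.1 cannot be improved.

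## 2. Proof of Theorem 1.1

Haettel [H2] showed that a lattice with a suitable action of $\mathbb R$ carries an injective metric. In [H1] he treated matrix cones by comparing norms with their John ellipsoids. The order on $P$ is a lattice only when $\mathcal C$ is a simplex. We therefore add the missing suprema, as in the Dedekind–MacNeille completion. The point is that, in any cone, each of them is within a factor $n+2$ of a true point.

Fix $v\in P$, and let $\Sigma$ be the compact convex set of linear forms that are positive on $P$ and equal to $1$ at $v$. Order intervals are compact, and
$$F(x,y)=\max_{\ell\in\Sigma}\ln\frac{\ell(x)}{\ell(y)}.\tag{3}$$
In particular $F$ satisfies the triangle inequality, and $F(sx,y)=F(x,y)+\ln s$.

**Lemma 2.1.** *Let $D\subset\overline P$ be a non-empty compact convex set, and let $c$ be its centroid in its affine hull. Then $a\le(n+2)\,c$ for all $a\in D$.*

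*Proof.* By Minkowski's classical estimate, a convex body of dimension at most $N$ with centroid $c$ satisfies $c-D\subset N(D-c)$. Thus $c+(c-a)/N\in D\subset\overline P$. Multiplying by $N$ gives $(N+1)c-a\in\overline P$. ∎

We work with a general $K$, and let $Q\subset P$ be the cone over it. Step 1 constructs $X$ and Step 2 shows that it is proper. Step 3 constructs the geodesics, and Step 4 treats the symmetries and the retraction.

**Step 1: the space.** To a non-empty set $A\subset Q$, bounded in $\mathbb R^N$, associate the function
$$f_A:P\to\mathbb R,\qquad f_A(z)=\sup_{a\in A}F(a,z).$$
Let $E$ be the set of these functions, and write $f_a=f_{\{a\}}$. Since $f_{sA}=f_A+\ln s$, the set $E$ is stable under adding constants. Moreover:

$(*)$ *the pointwise supremum of a non-empty family in $E$, bounded above by an element of $E$, belongs to $E$.*

Indeed, if $f_{A_i}\le f$ for all $i$, then all the $A_i$ lie in the compact set $[0,e^{f(v)}v]$, and the supremum is $f_{\bigcup A_i}$.

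For $f=f_A$, consider the set
$$\{a\in Q: f_a\le f\}=Q\cap\bigcap_{z\in P}[0,e^{f(z)}z].$$
It is convex and bounded, and it contains $A$. Let $D(f)$ be its closure and $c(f)$ the centroid of $D(f)$. The centroid is a relative interior point, so it belongs to the set itself. Together with Lemma 2.1, this gives
$$f_{c(f)}\ \le\ f\ \le\ f_{c(f)}+\ln(n+2).\tag{4}$$
Note also that $D(f+s)=e^sD(f)$, and that $f\le g$ implies $D(f)\subset D(g)$.

For $f,g\in E$, put $F(f,g)=\sup_P(f-g)$. The triangle inequality and evaluation at $y$ show that $F(f_x,f_y)=F(x,y)$. By (4), $F$ is therefore finite on $E\times E$. Define
$$X=E/\{\text{constants}\},\qquad d(f,g)=\tfrac12\bigl(F(f,g)+F(g,f)\bigr).$$
This is half the oscillation of $f-g$, so it is a metric on $X$. The map $p\mapsto f_{(p,1)}$ embeds $(K,d_{\mathcal C})$ isometrically, and (4) proves statement 1.

**Step 2: $X$ is proper.** Let $(f_j)$ be a bounded sequence in $X$. Add constants so that $c(f_j)=(p_j,1)$. By (4), the points $p_j$ stay in a $d_{\mathcal C}$-bounded part of $K$. Passing to a subsequence, we may assume $p_j\to p\in K$.

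By Lemma 2.1 the sets $D(f_j)$ are uniformly bounded. By Blaschke's selection theorem, we may assume that they converge to a compact convex set $D\subset\overline Q$ containing $(p,1)$. Then $A=D\cap P$ is contained in $Q$ and is dense in $D$.

Let $h_j$ and $h$ be the support functions of $D(f_j)$ and $D$. On $\Sigma$ we have $h_j\to h$ uniformly, and $h(\ell)\ge\ell(p,1)$ is bounded away from $0$. By (3),
$$f_j(z)=\max_{\Sigma}\ln\frac{h_j(\ell)}{\ell(z)},\qquad f_A(z)=\max_{\Sigma}\ln\frac{h(\ell)}{\ell(z)}.$$
Hence $\sup_P|f_j-f_A|\le\max_\Sigma|\ln h_j-\ln h|\to0$.

**Step 3: the bicombing.** We use Perron's method, with convex functions of time as subsolutions. Call a path $\gamma$ from an interval to $E$ *convex* if $t\mapsto\gamma(t)(z)$ is convex for every $z\in P$. For $f,g\in E$ define
$$\sigma_{fg}(t)=\sup\bigl\{\gamma(t):\ \gamma:[0,1]\to E\text{ convex},\ \gamma(0)\le f,\ \gamma(1)\le g\bigr\}.$$
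Every competitor satisfies $\gamma(t)\le(1-t)f+tg\le\max(f,g)$, and $\max(f,g)\in E$. Two particular competitors are
$$t\mapsto f-tF(f,g)\qquad\text{and}\qquad t\mapsto g-(1-t)F(g,f).$$
By $(*)$, $\sigma_{fg}$ is therefore a convex path in $E$ from $f$ to $g$. Clearly $\sigma_{ff}\equiv f$ and $\sigma_{gf}(t)=\sigma_{fg}(1-t)$.

*Comparison.* Let $\alpha=F(f,f')$ and $\beta=F(g,g')$. The path $t\mapsto\sigma_{fg}(t)-(1-t)\alpha-t\beta$ is a competitor for $(f',g')$, so
$$F\bigl(\sigma_{fg}(t),\sigma_{f'g'}(t)\bigr)\le(1-t)F(f,f')+tF(g,g').$$
Adding the inequality with the two pairs exchanged gives
$$d\bigl(\sigma_{fg}(t),\sigma_{f'g'}(t)\bigr)\le(1-t)\,d(f,f')+t\,d(g,g').\tag{5}$$
In particular $\sigma$ descends to $X$.

*Subsegments.* Let $\gamma=\sigma_{fg}$ and $0\le a<b\le1$. Let $\eta$ be the path $\sigma_{\gamma(a)\gamma(b)}$, reparametrized affinely on $[a,b]$. The restriction of $\gamma$ is a competitor for $\eta$. Thus $\eta\ge\gamma$ on $[a,b]$, with equality at $a$ and $b$.

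We claim that the path equal to $\eta$ on $[a,b]$ and to $\gamma$ elsewhere is convex. Fix $z$, and put $u(t)=\gamma(t)(z)$ and $w(t)=\eta(t)(z)$. Only junctions interior to $[0,1]$ need checking. There $w$ is continuous, since it lies between $u$ and the chord, and the one-sided derivatives satisfy
$$u'_-(a)\le u'_+(a)\le w'_+(a),\qquad w'_-(b)\le u'_-(b)\le u'_+(b).$$
This proves the claim. The glued path is a competitor for $\gamma$, so $\eta=\gamma$ on $[a,b]$.

Applying (5) on every subinterval now shows that $t\mapsto d(\sigma_{fg}(t),\sigma_{f'g'}(t))$ is convex.

*Geodesics.* Comparison with constant paths in (5) gives $d(f,\gamma(b))\le b\,d(f,g)$. The same comparison on the subsegment $[0,b]$ gives
$$d(\gamma(a),\gamma(b))\le\Bigl(1-\frac ab\Bigr)d(f,\gamma(b))\le(b-a)\,d(f,g).$$
By the triangle inequality, equality holds for all $a<b$. This proves statement 2.

**Step 4: symmetries and retraction.** A projective map preserving $\mathcal C$ and $K$ lifts to a linear map $L$ preserving $P$ and $Q$, unique up to a positive factor. It acts on $E$ by $f_A\mapsto f_A\circ L^{-1}=f_{LA}$. This action preserves the order, $F$ and convex paths. Positive scalars act by adding constants. Statement 3 follows.

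Now take $K=\mathcal C$, and let $\pi(f)$ be the ray of $c(f)$. This map is equivariant, and (4) bounds its displacement. It is a retraction, because $D(f_x)=[0,x]$ is symmetric about $x/2$.

Let $\alpha=F(f,g)$ and $\beta=F(g,f)$. Then $D(f)\subset e^\alpha D(g)$ and $D(g)\subset e^\beta D(f)$, and these sets have non-empty interior. In the order of the cone,
$$|D(f)|\,c(f)=\int_{D(f)}x\,dx\ \le\ e^{(N+1)\alpha}|D(g)|\,c(g)\ \le\ e^{(N+1)\alpha+N\beta}|D(f)|\,c(g).$$
So $F(c(f),c(g))\le(N+1)\alpha+N\beta$. Adding the symmetric inequality gives
$$d_{\mathcal C}(\pi(f),\pi(g))\le(2N+1)\,d(f,g).$$
This proves statement 4 and the theorem. ∎

*Proof of Corollary 1.3.* Let $K$ be the given convex set. A discrete subgroup of $\mathrm{Aut}(\mathcal C)$ acts properly on $\mathcal C$. The centroid defines an equivariant map $X\to K$ of bounded displacement, and $X$ is proper. Hence $\Gamma$ acts properly and cocompactly on $X$.

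Give $E$ the metric $\sup_P|f-g|$, which extends $d_T$ on $Q$. The argument of Step 2 shows that $E$ is proper. If $\sup|f_i-f_j|\le r_i+r_j$ for all $i,j$, then $\sup_i(f_i-r_i)$ belongs to $E$ by $(*)$, and it is within $r_j$ of each $f_j$. Thus $E$ is $0$-Helly, which is equivalent to being injective [La].

Lift $\Gamma$ to linear maps of determinant $\pm1$ preserving $P$, and let $\mathbb Z$ act by the scalars $e^k$. The function $x\mapsto|[0,x]|$ is $\Gamma$-invariant and homogeneous of degree $N$. It identifies $Q$ with $K\times\mathbb R$, with $\Gamma\times\mathbb Z$ acting factor by factor. This action is proper and cocompact. By (4), so is the action on $E$. ∎

## 3. The Helly property and $\delta$-hyperbolicity

We prove Theorem 1.4. Thompson balls are order intervals, $B_T(x,r)=[e^{-r}x,e^rx]$. The hypothesis $d_T(x_i,x_j)\le r_i+r_j$ says that $e^{-r_i}x_i\le e^{r_j}x_j$ for all $i,j$. Let $c$ be the centroid of the closed convex hull of the points $e^{-r_i}x_i$. By Lemma 2.1,
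$$(n+2)^{-1}e^{-r_i}x_i\le c\le e^{r_i}x_i\qquad\text{for all }i.$$
Hence $z=\sqrt{n+2}\,c$ has the required property.

For the second assertion we use two known results.

- A Gromov hyperbolic geodesic space is $\delta$-Helly for some $\delta$ ([CE], [La]).
- If $(\mathcal C,d_{\mathcal C})$ is not Gromov hyperbolic, then some sequence of projective images of $\mathcal C$ converges, in the Hausdorff sense, to a bounded convex domain with a triangular plane section ([Be], together with [Bz]).

Suppose that $\mathcal C$ is $\delta$-Helly and not hyperbolic. Under Hausdorff convergence, Hilbert distances converge locally uniformly, and balls of bounded radius about a fixed point stay in a compact part of the limit. So the $\delta$-Helly property for three balls passes to the limit. We may thus assume that $\mathcal C$ itself has a triangular section.

The corresponding section of $P$ is an octant. By the Hahn–Banach theorem, its three coordinates extend to linear forms $\ell_1,\ell_2,\ell_3$ that are positive on $P$. In this octant take
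$$x_1=(e^s,e^{-s},1),\qquad x_2=(1,e^s,e^{-s}),\qquad x_3=(e^{-s},1,e^s).$$
Their mutual Hilbert distances are $3s/2$. For any $z\in P$, with indices modulo $3$, formula (3) gives
$$2\,d_{\mathcal C}(x_i,z)\ \ge\ 2s-\ln\frac{\ell_i(z)}{\ell_{i+1}(z)}.$$
Summing over $i$, we find $d_{\mathcal C}(x_i,z)\ge s$ for some $i$. Taking the radii $3s/4$ yields $\delta\ge s/4$ for every $s$, a contradiction. ∎

## 4. The volume of balls

The proof of (1) adapts the holomorphic method used by OpenAI for the symmetric Mahler conjecture [OA]. That method combines a planar conformal map, a lower bound on a holomorphic mass, and a count of simplices. The change here is that the linear forms range over a base of the dual cone, and the planar domain is chosen so that its harmonic measure projects to the logarithmic measure. Domains with prescribed projected harmonic measure are due to Gross [Gr].

**Step 1: a planar domain.** For $|\theta|\le\pi$ put $q(\theta)=\exp\bigl(r(1-2|\theta|/\pi)\bigr)$. Its Fourier series $\sum a_k\cos k\theta$ converges absolutely. Hence $\Phi(\zeta)=\sum a_k\zeta^k$ is holomorphic in the unit disc and continuous on its closure, with $\mathrm{Re}\,\Phi(e^{i\theta})=q(\theta)$. For $0<\theta<\pi$, the formula for the conjugate function gives
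$$\mathrm{Im}\,\Phi(e^{i\theta})=\frac{\sin\theta}{\pi}\int_0^\pi\frac{q(\varphi)-q(\theta)}{\cos\varphi-\cos\theta}\,d\varphi>0,$$
since $q$ and $\cos$ are both decreasing. So $\Phi$ is injective on the circle. It therefore maps the disc conformally onto
$$\Delta=\{\xi+i\eta:\ e^{-r}<\xi<e^r,\ |\eta|<H(\xi)\},$$
where $H$ is continuous and positive.

The curve $\partial\Delta$ has zero area. Its upper and lower open arcs are real analytic, because $q$ is analytic there, and they are not segments. So every line meets $\partial\Delta$ in a countable set.

**Step 2: a mass estimate.** Choose forms $b_1,\dots,b_k\in\Sigma$ with $k\ge N$, any $N$ of them independent, and extend them to $\mathbb C^N$. Recall that $b_j(v)=1$. For an $N$-element set $B\subset\{1,\dots,k\}$ and independent uniform angles $(\theta_j)_{j\in B}$, define $z_B\in\mathbb C^N$ by
$$b_j(z_B)=\Phi(e^{i\theta_j}),\qquad j\in B.$$

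Almost surely $z_B\notin\mathbb Cv$, and then $b\mapsto b(z_B)$ is a non-constant real affine map on $\Sigma$. By Step 1, the preimage of $\partial\Delta$ under such a map is a null set. By Fubini's theorem, for almost every choice of the forms,
$$b_j(z_B)\notin\partial\Delta\quad\text{almost surely, for all $B$ and all }j\notin B.\tag{6}$$
Fix such a choice. Let $p_B$ be the probability that $b_j(z_B)\in\Delta$ for all $j\notin B$. We claim that
$$\sum_Bp_B\ge1.\tag{7}$$

On $U=\{z\in\mathbb C^N: b_j(z)\in\Delta\text{ for all }j\}$, put $\zeta_j=\Phi^{-1}\circ b_j$ and $G=(\zeta_1^m,\dots,\zeta_k^m)$. The sets $\{\|G\|\le\rho\}$ are compact for $\rho<1$. The map $G$ vanishes only at $z_0=\Phi(0)v$, and near this point $\ln\|G\|=m\ln\|z-z_0\|+O(1)$.

Thus the image of $G$, counted with multiplicity, is an $N$-dimensional analytic cycle in the unit ball of $\mathbb C^k$ with Lelong number $m^N$ at $0$. By Lelong's monotonicity theorem, its volume is at least $m^N\pi^N/N!$ (see [De, Ch. III, §§5, 7 and 9]). By the Cauchy–Binet formula this reads
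$$\sum_B\int_{\|G\|<1}\bigl|\mathrm{Jac}\,(\zeta_j^m)_{j\in B}\bigr|^2\ \ge\ \frac{m^N\pi^N}{N!}.$$

In the term $B$, use the coordinates $\zeta_j=u_j^{1/(2m)}e^{i\theta_j}$ for $j\in B$. The measure becomes $(m\pi)^N\prod du_j\,d\theta_j/2\pi$. Hence
$$\sum_B N!\int_{u_j>0,\ \sum u_j<1}\mathrm{Prob}_\theta\bigl(z_{B,m}(u,\theta)\in U\bigr)\,du\ \ge\ 1,$$
where $z_{B,m}$ is defined by $b_j(z_{B,m})=\Phi(u_j^{1/(2m)}e^{i\theta_j})$ for $j\in B$. As $m\to\infty$, $z_{B,m}\to z_B$ pointwise. The reverse Fatou lemma and (6) give (7).

**Step 3: counting simplices.** Let $W=\{x\in\mathbb R^N: e^{-r}<b_j(x)<e^r\text{ for all }j\}$. Given $r'>r$, choose the $b_j$ dense enough in $\Sigma$ that $W\subset B_T(v,r')$.

For $x\in W$ and signs $\varepsilon\in\{\pm1\}^B$, define $y\in\mathbb R^N$ by $b_j(y)=\varepsilon_jH(b_j(x))$ for $j\in B$. Call $(B,\varepsilon)$ *admissible at $x$* if $|b_j(y)|<H(b_j(x))$ for all $j\notin B$.

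For a uniform angle $\theta$, the pair $\bigl(\ln q(\theta),\operatorname{sign}\theta\bigr)$ is uniform on $[-r,r]\times\{\pm1\}$. Taking $x=\mathrm{Re}\,z_B$ as variable, we get
$$\sum_Bp_B=\frac1{(4r)^N}\int_W\ \sum_{(B,\varepsilon)\text{ admissible at }x}\frac{|\det(b_j)_{j\in B}|}{\prod_{j\in B}b_j(x)}\ dx.$$

Each summand is $N!$ times the volume of the simplex with vertices $0$ and $\varepsilon_jb_j/b_j(x)$, $j\in B$. This simplex lies in $[-x,x]^\circ$. It also lies in the normal cone at $y$ of the polytope
$$\{y'\in\mathbb R^N:|b_j(y')|\le H(b_j(x))\text{ for all }j\}.$$
Distinct admissible pairs give distinct vertices $y$ of this polytope, so the simplices have disjoint interiors. By (7),
$$1\le\frac{N!}{(4r)^N}\int_{B_T(v,r')}\bigl|[-x,x]^\circ\bigr|\,dx.$$
Letting $r'\to r$ proves (1). For the positive orthant, $|[-x,x]^\circ|=2^N/(N!\,x_1\cdots x_N)$, and equality holds.

**Step 4: return to $\mathcal C$.** Use the coordinates $(p,s)\mapsto e^s(p,1)$ on $P$, and take $v=(o,1)$. The fibre of $B_T(v,r)$ above $p$ has length $2(r-d_{\mathcal C}(o,p))_+$.

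The dual unit ball of the Thompson norm is the convex hull of the covectors $\pm d\ln\ell$, $\ell\in\Sigma$. In these coordinates it is
$$\mathrm{conv}\bigl((-L)\times\{1\}\ \cup\ L\times\{-1\}\bigr),\qquad L=(\mathcal C-p)^\circ.$$
Rogers and Shephard [RS] proved that this body has volume at most $2^{n+1}|L|/(n+1)$, with equality exactly when $L$ is a simplex. Therefore
$$\frac{(4r)^N}{N!}\ \le\ \frac{2^{N+1}}{N}\int_{\mathcal C}\bigl(r-d_{\mathcal C}(o,p)\bigr)_+\bigl|(\mathcal C-p)^\circ\bigr|\,dp\ =\ \frac{2^{N+1}\omega_n}{N}\int_0^r\mathrm{vol}_F\,B_{\mathcal C}(o,\rho)\,d\rho .$$
This is (2). The inequality is strict unless $\mathcal C$ is a simplex, and for a simplex every step is an equality. ∎

## 5. The additive constant must grow with the dimension

**Proposition 5.1.** *For every $n\ge5$ there is an $n$-dimensional polytope $\mathcal C$ with the following property. If $(\mathcal C,d_{\mathcal C})$ embeds isometrically as a $\delta$-dense subset of a space with a convex bicombing, then*
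$$\delta\ \ge\ \frac18\ln\frac{n-4}{8}.$$

The idea is that a good midpoint of $x$ and $y$ must behave like their geometric mean. We build a cone in which no vector does so.

Put $k=n-4$ and $t=\sqrt{2k}$. Let $V$ be a vector space with basis $a_1,\dots,a_k,x,y,b_+,b_-$. Let $\Lambda$ be the cone of linear forms $\ell$ on $V$ such that
$$0\le\ell(a_i)\le\min\{\ell(x),\ell(y)\},\qquad \ell(b_\pm)\ge\max\{t^{\mp1}\ell(x),\,t^{\pm1}\ell(y)\}.$$
This polyhedral cone has non-empty interior and contains no line. Let $P_0\subset V$ be the interior of its dual cone. In the order of $P_0$ we have $0\le a_i\le x,y$, as well as $x\le t^{\pm1}b_\pm$ and $y\le t^{\mp1}b_\pm$.

**Lemma 5.2.** *If $a_i\le m\le\kappa b_\pm$ for all $i$ and both signs, then $\kappa\ge\sqrt{k/8}$.*

We first deduce the proposition.

*Proof of Proposition 5.1.* Let $\mathcal C$ be a base of the cone $P=P_0\times(0,\infty)$. It has dimension $k+4=n$.

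Fix $w\in P_0$ and $\epsilon>0$. Add $\epsilon w$ to $a_i,x,y$, and add $t\epsilon w$ to $b_\pm$. The resulting points $a_i',x',y',b'_\pm$ lie in $P_0$ and satisfy the same inequalities.

Choose a point $(m,1)$ of $P$ whose ray is within $\delta$ of the midpoint of the chosen geodesic from $(x',1)$ to $(y',1)$. By convexity, for all $z\in P$,
$$d_{\mathcal C}\bigl((m,1),z\bigr)\le\tfrac12d_{\mathcal C}\bigl((x',1),z\bigr)+\tfrac12d_{\mathcal C}\bigl((y',1),z\bigr)+\delta.\tag{8}$$

Let $F_0$ be the function $F$ of the cone $P_0$. For fixed $p,u\in P_0$,
$$2\,d_{\mathcal C}\bigl((p,1),(u,s)\bigr)=\begin{cases}F_0(p,u)+\ln s&\text{for $s$ large,}\\ F_0(u,p)-\ln s&\text{for $s$ small.}\end{cases}$$
Apply (8) with $z=(b'_\pm,s)$ and $s$ large, and then with $z=(a'_i,s)$ and $s$ small. We obtain
$$F_0(m,b'_\pm)\le\tfrac12(\ln t-\ln t)+2\delta=2\delta,\qquad F_0(a_i',m)\le2\delta.$$
Thus $a_i'\le e^{2\delta}m\le e^{4\delta}b'_\pm$. Let $\epsilon\to0$ and use the compactness of order intervals. Lemma 5.2 gives $e^{4\delta}\ge\sqrt{k/8}$. ∎

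*Proof of Lemma 5.2.* Write $m=\sum c_ia_i+\alpha x+\beta y+\gamma_+b_++\gamma_-b_-$, and note that $m\ge0$. We test the hypothesis on forms in $\Lambda$.

The coordinate forms of $b_+$ and $b_-$ give $\gamma_+=\gamma_-=0$.

The form with values $1,\,1/t,\,t$ on $x,\,b_+,\,b_-$, and $0$ on the other basis vectors, gives $0\le\alpha\le\kappa/t$. Symmetrically, $0\le\beta\le\kappa/t$.

For $S\subset\{1,\dots,k\}$, take the form equal to $1$ on $x$, on $y$ and on the $a_i$ with $i\in S$, to $0$ on the other $a_i$, and to $t$ on $b_\pm$. The choice $S=\{i\}$ gives $c_i\ge1-2\kappa/t$. The choice $S=\{1,\dots,k\}$ gives $\sum c_i\le\kappa t$. Hence
$$k\le\kappa\Bigl(t+\frac{2k}t\Bigr)=2\kappa\sqrt{2k},$$
which is the claim. ∎

## References

- [Ba] G. Basso, *Extending and improving conical bicombings*, arXiv:2005.13941.
- [Be] Y. Benoist, *Convexes hyperboliques et fonctions quasisymétriques*, Publ. Math. IHÉS 97 (2003).
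- [Bz] J.-P. Benzécri, *Sur les variétés localement affines et localement projectives*, Bull. Soc. Math. France 88 (1960).
- [CE] V. Chepoi, B. Estellon, *Packing and covering δ-hyperbolic spaces by balls*, APPROX-RANDOM 2007.
- [CV] B. Colbois, C. Vernicos, *Les géométries de Hilbert sont à géométrie locale bornée*, Ann. Inst. Fourier 57 (2007).
- [DGK] J. Danciger, F. Guéritaud, F. Kassel, *Convex cocompact actions in real projective geometry*, arXiv:1704.08711.
- [De] J.-P. Demailly, *Complex analytic and differential geometry*, online book, 2012.
- [DL] D. Descombes, U. Lang, *Convex geodesic bicombings and hyperbolicity*, Geom. Dedicata 177 (2015).
- [DSZ] C. Druţu, D. Spriano, S. Zbinden, *Weak rank rigidity for groups with a navigable path system*, arXiv:2605.29837.
- [FVW] D. Faifman, C. Vernicos, C. Walsh, *Volume growth of Funk geometry and the flags of polytopes*, arXiv:2306.09268.
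- [Gr] R. Gross, *A conformal Skorokhod embedding*, Electron. Commun. Probab. 24 (2019).
- [H1] T. Haettel, *Injective metrics on buildings and symmetric spaces*, arXiv:2101.09367.
- [H2] T. Haettel, *Lattices, injective metrics and the K(π,1) conjecture*, arXiv:2109.07891.
- [Ho] N. Hoda, *Crystallographic Helly groups*, Bull. London Math. Soc. 55 (2023).
- [KS] P. Kelly, E. Straus, *Curvature in Hilbert geometries*, Pacific J. Math. 8 (1958).
- [KL] B. Kleiner, U. Lang, *Higher rank hyperbolicity*, Invent. Math. 221 (2020).
- [La] U. Lang, *Injective hulls of certain discrete metric spaces and groups*, J. Topol. Anal. 5 (2013).
- [LN] B. Lemmens, R. Nussbaum, *Nonlinear Perron–Frobenius theory*, Cambridge Univ. Press, 2012.
- [LX] Y. Lian, F. Xue, *A note on consequences of Mahler's inequalities*, arXiv:2610.34396.
- [NW] R. Nussbaum, C. Walsh, *A metric inequality for the Thompson and Hilbert geometries*, J. Inequal. Pure Appl. Math. 5 (2004).
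- [OA] OpenAI, *The symmetric Mahler conjecture and its equality cases*, preprint, September 2026, github.com/openai/math.
- [RS] C. A. Rogers, G. C. Shephard, *Convex bodies associated with a given convex body*, J. London Math. Soc. 33 (1958).
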